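\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Och}{\Omega^{ch}}
\newcommand{\LO}{L\Omega^{ch}}
\newcommand{\hLO}{\widehat{L\Omega}{}^{ch}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Chiral De Rham complex over arbitrary schemes of finite type}
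\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every scheme of finite type over $\BC$ a sheaf of dg vertex algebras, functorial in \'etale maps, whose Hodge completion computes singular cohomology. This chiralizes Bhatt's theorem with no restriction on the singularities. Over a locally complete intersection we recover the complex of Malikov and Schechtman, which is therefore independent of the embedding. The $N=2$ superconformal structure is shown to exist exactly at the complete intersection points.
\end{abstract}

\maketitle

\section{introduction}

The chiral De Rham complex of a smooth variety \cite{MSV} is glued from free fields attached to coordinate systems. A singular scheme has no coordinates, but its polynomial dg resolutions do. Using Koszul resolutions, Malikov and Schechtman \cite{MS} attached a derived chiral De Rham complex to a locally complete intersection $X$ in a smooth variety $Y$. Their Theorem 2.2.7 is the isomorphism
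\[
\BH^\bullet(X,\LO_{X\hookrightarrow Y})\cong H^\bullet(X^{an},\BC).
\]

This result comes with three restrictions. The resolutions must be finite, which confines it to locally complete intersections, although its classical prototype, due to Illusie \cite{Ill} and Bhatt \cite{Bh}, holds for all singularities. The complex is defined in terms of $Y$. Finally, it is a sheaf only with values in a homotopy category. The first two difficulties are pointed out in the introduction to \cite{MS}, and the later paper \cite{M} also works with finitely generated dg algebras. We know of no work that removes any of the three. Here we remove them all.

Let $X$ be any scheme of finite type over $\BC$, $\BL_X$ its cotangent complex, and $\BT_X=R\mathcal{H}om(\BL_X,\CO_X)$. We construct a sheaf of vertex algebras $\LO_X$, strictly functorial in \'etale maps. It is graded by fermionic charge and conformal weight, and it has an internal differential $\partial$ and a chiral De Rham differential $d$. It carries a filtration whose graded object is the derived version of the one known in the smooth case,
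\begin{equation}\label{gr}
\bigotimes_{k\geq1}\bigl(\Lambda_{yq^{k-1}}\BL_X\otimes\Lambda_{y^{-1}q^k}\BT_X\otimes S_{q^k}\BL_X\otimes S_{q^k}\BT_X\bigr),
\end{equation}
where $y$ counts charge and $q$ counts weight. Its Hodge-completed total complex satisfies
\[
\BH^\bullet(X,\hLO_X)\cong H^\bullet(X^{an},\BC).
\]
If $X$ is a locally complete intersection, our sheaf represents $\LO_{X\hookrightarrow Y}$ for every $Y$. All of this is Theorem~\ref{main}. The independence of $Y$ is proved for $\partial$ alone, in each charge and weight. This matters, because the total differential is acyclic in positive weights and so sees little of the vertex algebra.

The trouble with an infinite resolution is that Wick's theorem produces infinite traces. We avoid them by generating the vertex algebra from functions, contractions with vector fields, and the images of both under $d$. This can be done for any Lie--Rinehart pair, and it gives a left adjoint functor which can be derived. It then remains to show that the tangent complexes of all affine schemes form a diagram of Lie--Rinehart pairs, in an essentially unique way.

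Both steps have precedents. The presentation of the smooth chiral De Rham complex by such generators is due to Lian and Linshaw \cite{LL}, see also \cite{BHS}. Heluani \cite{He} extended it to Courant algebroids, and a related construction for Lie$^*$ algebroids is in \cite[3.9]{BD}. That free vertex algebras exist once the orders of poles are bounded is shown in \cite{R}. The homotopy invariance of the tangent Lie algebra, and the use of derivations of a whole presheaf of resolutions, go back to Hinich \cite{H1,H2}.

The proof in \cite{MS} relies on generators of the $N=2$ algebra, and ours does not. In fact, this algebra acts by inner operators on the $\partial$-cohomology of the stalk at $x$ {\em if and only if} $X$ is a complete intersection at $x$ (Theorem~\ref{N2}). If $X$ is a locally complete intersection, we prove that the $\partial$-hypercohomology of $\LO_X$ is a conformal vertex algebra of central charge $0$, whose character for projective $X$ is the virtual elliptic genus (Theorem~\ref{conformal}). We do not address the existence of a global $N=2$ structure in the Calabi--Yau case.

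The De Rham version is essential for results of this generality. We finish with a fat point over which the purely even algebra of chiral differential operators proposed in \cite{MS} has no analogue.

\section{derived chiral de rham complex}

\subsection{Vertex algebras and Lie--Rinehart pairs.}

\subsubsection{ }\label{DR}
For vertex algebras we refer to \cite{K,FBZ}. We write $T$ for the translation operator and will often use the identities
\[
[a_{(m)},b_{(k)}]=\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+k-j)},\qquad
a_{(k)}b=\pm\sum_{j\geq0}(-1)^{k+j+1}\frac{T^j}{j!}(b_{(k+j)}a),
\]
where $\pm$ is the sign of the transposition of $a$ and $b$.

By a {\em DR algebra} we mean a vertex superalgebra
\[
V=\bigoplus_{n\geq0}\ \bigoplus_{p\geq-n}V^p[n],\qquad V^p[n]_{(k)}V^{p'}[n']\subset V^{p+p'}[n+n'-k-1],
\]
with $1\in V^0[0]$ and with an odd derivation $d:V^p[n]\to V^{p+1}[n]$ of square $0$. We call $n$ the {\em weight} and $p$ the {\em charge}. The parity is $p$ mod $2$.

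From now on all DR algebras are differential graded. This means that each $V^p[n]$ is a possibly unbounded complex with differential $\partial$ of degree $+1$, that $1$ is a cocycle of degree $0$, and that $d$ and the products are chain maps. Transposing elements of degrees $i,i'$ and charges $p,p'$ costs $(-1)^{ii'+pp'}$. We write formulas for elements of degree $0$; the sign rule gives the rest. After the usual sign twist, $V$ is a bi-differential bi-graded vertex algebra in the sense of \cite{MS}. {\em Quasiisomorphisms of DR algebras always refer to $\partial$.}

The {\em completed total complex} is $\widehat V=\bigoplus_n\widehat V[n]$, where $\widehat V[n]^i=\prod_p(V^p[n])^{i-p}$ and the differential is $d+(-1)^p\partial$. It is a dg vertex algebra, because the charges in each weight are bounded below. Each $\widehat V[n]$ is complete for the filtration by charge, so $V\mapsto\widehat V$ preserves quasiisomorphisms.

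If $a,b$ have weights $n,n'$, then $a_{(k)}b=0$ for $k\geq n+n'$. Hence each Borcherds identity for elements of given weights is a finite multilinear identity. Thus DR algebras are the algebras over an operad with colors $(p,n)$, and they can be defined by generators and relations.

\subsubsection{ }
A (Lie--Rinehart) {\em pair} $(P,\ft)$ consists of a commutative dg algebra $P$ and a dg Lie algebra $\ft$, which is a dg $P$-module and acts on $P$ by derivations, subject to
\[
(fv)(g)=f\,v(g),\qquad[v,fw]=v(f)w+f[v,w].
\]
A morphism consists of chain maps $P\to P'$, $\ft\to\ft'$ that preserve all the operations. Pairs are the algebras over an operad with two colors.

\begin{lem}\label{pair}
If $V$ is a DR algebra, then $P=V^0[0]$ and $\ft=V^{-1}[1]$ form a pair with unit $1$ and operations
\begin{equation}\label{ops}
fg=f_{(-1)}g,\quad fv=f_{(-1)}v,\quad v(f)=(dv)_{(0)}f,\quad[v,w]=(dv)_{(0)}w.
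\end{equation}
\end{lem}

{\em Proof.} On each of the subspaces $\bigoplus_pV^p[0]$ and $\bigoplus_nV^{-n}[n]$ the products $_{(k)}$, $k\geq0$, vanish by the grading. So each generates a commutative vertex algebra. Therefore $P$ is a commutative algebra and $\ft$ is a $P$-module.

The operator $(dv)_{(0)}$ is a derivation that commutes with $d$, whence $[(dv)_{(0)},(dw)_{(0)}]=(d[v,w])_{(0)}$. This gives the Leibniz rules, the Jacobi identity, and the action on $P$.

Applying $d$ to $v_{(0)}w=0$ gives $[v,w]=v_{(0)}dw$. This equals $-[w,v]$, since $(dw)_{(1)}v\in V^{-1}[0]=0$. Applying $d$ to $v_{(0)}g=0$ gives $v(g)=v_{(0)}dg=(dg)_{(0)}v$. As $(dg)_{(0)}$ is a derivation that kills $P$, the last expression is $P$-linear in $v$. $\qed$

\smallskip
The functor of Lemma~\ref{pair} has a left adjoint $(P,\ft)\mapsto\Och(P,\ft)$, the DR algebra generated by $P$ and $\ft$ subject to $1_P=1$ and (\ref{ops}). The relations span a subcomplex, so $\Och$ commutes with forgetting $\partial$.

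\subsubsection{ }\label{adm}
A dg module is {\em semi-free} if it has a well-ordered basis in which $\partial$ of each element involves only the preceding ones. Call a pair {\em admissible} if the following holds.
\begin{itemize}
\item[(a)] As a graded algebra, $P$ is a graded polynomial ring, in any set of variables, over a degree $0$ algebra \'etale over some $\BC[x_1,\dots,x_N]$. We write $\{x_i\}$ for all the variables, including these $N$.
\item[(b)] $\ft=P\otimes\fg$ for a graded Lie subalgebra $\fg\subset\ft$, not necessarily stable under $\partial$.
\item[(c)] $\Omega^1_P$ and $\ft$ are semi-free, and $\BL_P\to\Omega^1_P$ is a quasiisomorphism.
\end{itemize}

Let us compute $\Och$ of an admissible pair, ignoring $\partial$ for the moment. Let $B$ be the jet algebra of $\Omega^\bullet_P$, that is, the universal supercommutative $\Omega_P^\bullet$-algebra with an even derivation $T$. By (a),
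\[
B=P[T^{k+1}x_i,\,T^kdx_i;\ k\geq0].
\]
Let $\fa=\fg\oplus d\fg$ be the Lie superalgebra in which $\fg$ is odd and abelian, $[da,b]=[a,b]_\fg$ and $[da,db]=d[a,b]_\fg$. It acts on $\Omega^\bullet_P$, $a$ by contraction and $da$ by Lie derivative. Hence $\fa[t]$ acts on $B$ by derivations $u_{(k)}=ut^k$, according to the rule $u_{(k)}e^{zT}\omega=z^ke^{zT}(u\omega)$.

Form the vertex Lie algebra $(\BC[T]\otimes\fa)\ltimes B$, in which the first summand is the current algebra of level $0$ and $B$ is an abelian ideal. By the Poincar\'e--Birkhoff--Witt theorem \cite[4.7]{K}, \cite[16.1]{FBZ}, its enveloping vertex algebra is $U(t^{-1}\fa[t^{-1}])\otimes\Sym B$.

The kernel $I$ of the multiplication map $\Sym B\to B$ is an ideal stable under $T$, $d$ and $\fa[t]$. The commutator of a mode of $\fa$ with a mode of $B$ is a sum of modes of $B$. Hence $U(t^{-1}\fa[t^{-1}])\otimes I$ is stable under $T$, $d$ and all modes of $\fa$ and $B$, so it is a $d$-stable vertex ideal. The quotient
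\[
W=U(t^{-1}\fa[t^{-1}])\otimes B
\]
is a DR algebra, with $\Omega^p_P=W^p[0]$ and $\fg\subset W^{-1}[1]$.

\begin{lem}\label{PBW}
If $(P,\ft)$ is admissible, then $\Och(P,\ft)=W$ after forgetting $\partial$.
\end{lem}

{\em Proof.} By (b), a morphism from $(P,\ft)$ to the pair of a DR algebra $V$ is the same as an algebra map $P\to V^0[0]$ and a Lie algebra map $\fg\to V^{-1}[1]$ that are compatible with the actions. There is a tautological one for $V=W$. Since $P$, $\fg$ and their images under $d$ generate $W$, it suffices to extend any such datum to $W\to V$.

The subalgebra generated by $V[0]$ is commutative, so $P\to V$ extends to a map $B\to V$ that commutes with $d$ and $T$. For $a,b\in\fg$, the grading of $V$ gives $a_{(k)}b=0$ for $k\geq0$ and $(da)_{(k)}b=0$ for $k\geq1$, while $(da)_{(0)}b=[a,b]_\fg$. Applying $d$ gives the remaining relations of the current algebra. The derivations $a_{(0)}$ and $(da)_{(0)}$ act on $f$ and $df$ as contraction and Lie derivative, by the proof of Lemma~\ref{pair}, and the higher modes kill $V[0]$. By the commutator formula, this determines the nonnegative modes of $\fa$ on the image of $B$. We obtain a morphism of vertex Lie algebras $(\BC[T]\otimes\fa)\ltimes B\to V$, and its extension to the envelope kills $I$. $\qed$

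\subsubsection{ }\label{filt}
Let $V=\Och(P,\ft)$ with $(P,\ft)$ admissible. Let $F_rV$ be spanned by the iterated products of elements of $P$, $dP$, $\ft$, $d\ft$ with at most $r$ factors from $\ft\cup d\ft$. This filtration is functorial and stable under $\partial$ and $d$. By (b), it is the filtration of $W$ by the number of factors from $t^{-1}\fa[t^{-1}]$. Commutators of modes lower this number, so
\[
\gr_FV=B\otimes\Sym(\BC[T]\otimes\fa)
\]
is a supercommutative algebra with derivations $T$, $d$, $\partial$. Note that $F_nV[n]=V[n]$.

Let $\fm\subset\gr_FV$ be the sum of the components with $(p,n)\neq(0,0)$. Since $2n+p\geq1$ on these components, $\fm$ is an ideal, and $\fm^r$ vanishes in charge $p$ and weight $n$ when $r>2n+p$. Its powers are stable under $\partial$ and $d$. Write $\langle p,n\rangle$ to indicate charge and weight, and put
\[
E=\Omega^1_P\langle1,0\rangle\oplus\bigoplus_{k\geq1}\bigl(\Omega^1_P\langle0,k\rangle\oplus\Omega^1_P\langle1,k\rangle\oplus\ft\langle-1,k\rangle\oplus\ft\langle0,k\rangle\bigr).
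\]
By the Leibniz rule, the assignments
\[
df\mapsto df,\quad df\mapsto T^kf,\quad df\mapsto T^kdf,\quad v\mapsto T^{k-1}v,\quad v\mapsto T^{k-1}dv
\]
on the respective summands define a $P$-linear chain map $E\to\fm/\fm^2$. It takes a basis of $E$ to a set of polynomial generators of $\gr_FV$ over $P$. We get a functorial isomorphism of complexes
\begin{equation}\label{symE}
\Sym_PE\cong\gr_\fm\gr_F\Och(P,\ft).
\end{equation}

\begin{lem}\label{inv}
{\rm(i)} A quasiisomorphism of admissible pairs induces a quasiisomorphism on $\Och$.

{\rm(ii)} If $(P,\ft)$ is admissible and $V=\Och(P,\ft)$, then $V[0]=\Omega^\bullet_P$, and $\widehat V[n]$ is acyclic for $n>0$.
\end{lem}

{\em Proof.} (i) Let $(P,\ft)\to(P',\ft')$ be the given map. By (c), $P'\otimes_PE\to E'$ is a quasiisomorphism of semi-free modules. So it induces quasiisomorphisms on tensor powers and on their direct summands, the symmetric powers. The map $\Sym_PE\to P'\otimes_P\Sym_PE$ is also a quasiisomorphism, as $E$ is semi-free. Now use (\ref{symE}); both filtrations are finite on each $V^p[n]$.

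(ii) The first assertion follows from Lemma~\ref{PBW}. On $\Sym_PE$ the differential $d$ induces the $P$-linear derivation given by the identity maps
\[
\Omega^1_P\langle0,k\rangle\to\Omega^1_P\langle1,k\rangle,\qquad\ft\langle-1,k\rangle\to\ft\langle0,k\rangle\qquad(k\geq1)
\]
and by zero on the other summands. Let $h$ be the odd $P$-linear derivation given by $k$ times the inverse maps, and by zero on the other summands. Then $h$ commutes with $\partial$, and $dh+hd$ is the weight operator. Hence $h/n$ contracts the completed total complex of the weight $n$ part of $\Sym_PE$.

The $\fm$-adic filtration is finite in each charge, so it is complete on the product over all charges. A complete decreasing filtration with acyclic quotients has an acyclic first term. Thus $\gr_F\widehat V[n]$ is acyclic, and $F$ is finite in weight $n$. $\qed$

\subsubsection{ }\label{koszul}
A {\em Koszul chart} is the Koszul complex $K=R[\xi_1,\dots,\xi_r]$ of a regular sequence in a smooth algebra $R$ that admits \'etale coordinates. A morphism of charts is a dg algebra map $K\to K'$ such that $R\to R'$ is \'etale and $R'\otimes_RK\to K'$ is bijective. Derivations extend uniquely along such maps, so $K\mapsto(K,\Der K)$ is a functor to pairs. These pairs are admissible, with $\fg$ spanned by the coordinate vector fields.

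Before completion, the algebra $\Och_K$ of \cite[2.2.3]{MS} is a DR algebra whose pair is $(K,\Der K)$. The adjunction map
\[
\Och(K,\Der K)\to\Och_K
\]
is bijective, because by Lemma~\ref{PBW} it matches the monomial bases. The changes of coordinates, changes of regular sequence and localizations used in \cite{MSV,MS} commute with $d$ and act on the pair in the standard way. By adjunction, they coincide with the maps given by the functor $\Och$. The completion in \cite{MS}, which allows power series in the $d\xi_j$, is that of sect.~\ref{DR}.

\subsection{Tangent pairs.}

\subsubsection{ }
We use two facts of homotopical algebra.

First, the algebras over a colored operad in complexes over $\BC$ form a combinatorial model category, with quasiisomorphisms as weak equivalences and surjections as fibrations \cite{H3}, \cite[Cor.~8.1.2]{WY}. The small object argument gives functorial resolutions by {\em cell} algebras. These are free, after forgetting $\partial$, on a well-ordered set of generators, and $\partial$ of each generator involves only the preceding ones.

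Second, for a small category $I$, the $I$-diagrams in a combinatorial model category carry the {\em injective} model structure, whose cofibrations and weak equivalences are defined objectwise \cite[Prop.~A.2.8.2]{Lu}. We always use this structure on diagrams.

\begin{lem}\label{cell}
Cell pairs are admissible.
\end{lem}

{\em Proof.} Let the generators of the two colors span graded spaces $C_0$ and $C_1$, and let $\fg$ be the free Lie algebra on $C_1$. By the universal property, the free pair is
\[
P=\Sym(U(\fg)\otimes C_0),\qquad\ft=P\otimes\fg.
\]
This gives (a) and (b).

The free pair is graded by multidegree in the generators. Compare two multidegrees at the largest generator where they differ. This is a well-ordering compatible with addition, and $\partial$ strictly lowers the multidegree. Choose multihomogeneous bases of $U(\fg)\otimes C_0$ and of $\fg$. Then $\partial$ of a basis element involves only basis elements of smaller multidegree. So $\ft$ is semi-free and $P$ is a cell commutative algebra, which gives (c). $\qed$

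\subsubsection{ }
Call a pair $(P,\ft)$ {\em tangent} if the map $\ft\to\Der(Q,P)$ is a quasiisomorphism for a cofibrant resolution $Q\to P$. The target is $R\Hom_P(\BL_P,P)$, so the choice of $Q$ is immaterial \cite[\S7]{H1}. Let $(P,\ft)\to(P',\ft')$ be a morphism with $P\to P'$ a quasiisomorphism. Using one $Q$ for both, we see that any two of the following imply the third: the source is tangent, the target is tangent, $\ft\to\ft'$ is a quasiisomorphism.

Call a diagram $A=(A_i)_{i\in I}$ of commutative dg algebras {\em \'etale} if $A_j\otimes^L_{A_i}\BL_{A_i}\to\BL_{A_j}$ is a quasiisomorphism for each arrow $i\to j$. A {\em model} of $A$ is a diagram $(P,\ft)$ of tangent pairs together with an isomorphism $P\simeq A$ in the homotopy category of diagrams.

For a diagram of resolutions $Q$, the complex $\Der Q_i$ is not a functor of $i$, and we replace it as follows. Given a morphism of diagrams $Q\to B$, let $\CD(Q,B)_i$ be the complex of families
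\[
v=\bigl(v_\alpha\in\Der(Q_j,B_j)\bigr)_{\alpha:i\to j},\qquad B(\beta)\circ v_\alpha=v_{\beta\alpha}\circ Q(\beta)\ \text{ for all }\beta:j\to k.
\]
An arrow $\gamma:i\to i'$ acts by $(\gamma v)_\alpha=v_{\alpha\gamma}$, and $f\in B_i$ acts by $(fv)_\alpha=\alpha(f)v_\alpha$. Then $(Q,\CD(Q,Q))$ is a diagram of pairs, with componentwise bracket and with $v$ acting on $Q_i$ by $v_{\mathrm{id}}$.

\begin{lem}\label{D}
Let $Q$ be a cofibrant \'etale diagram and $Q\to B$ a morphism.

{\rm(i)} If $B\to B'$ is a trivial fibration, then $\CD(Q,B)_i\to\CD(Q,B')_i$ is a surjective quasiisomorphism.

{\rm(ii)} If $B$ is fibrant, then $\CD(Q,B)_i\to\Der(Q_i,B_i)$, $v\mapsto v_{\mathrm{id}}$, is a quasiisomorphism.
\end{lem}

{\em Proof.} Fix $i$ and consider the diagrams of dg $Q$-modules
\[
M_j=\bigoplus_{\alpha:i\to j}\Omega^1_{Q_j},\qquad N_j=\bigoplus_{\alpha:i\to j}Q_j\otimes_{Q_i}\Omega^1_{Q_i}.
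\]
We have $\Hom_Q(M,B)=\CD(Q,B)_i$ and $\Hom_Q(N,B)=\Der(Q_i,B_i)$. Both $M$ and $N$ are objectwise cofibrant, and the natural map $N\to M$ is an objectwise quasiisomorphism because $Q$ is \'etale.

A chain map $C\to\Hom_Q(M,B)$ is the same as a morphism of $Q$-algebras $\Sym_Q(C\otimes M)\to B$. Each $\Sym_{Q_j}$ is a left Quillen functor, so $\Sym_Q$ takes objectwise (trivial) cofibrations of modules to (trivial) cofibrations of diagrams. Let $C\subset C'$ be any inclusion of complexes.

(i) The map $C\otimes M\to C'\otimes M$ is an objectwise cofibration. Hence $\Hom_Q(M,B)\to\Hom_Q(M,B')$ has the right lifting property with respect to $C\subset C'$, which is the assertion.

(ii) If $M'\to M''$ is an objectwise trivial cofibration, then so is its pushout product with $C\subset C'$. As $B$ is fibrant, it follows in the same way that $\Hom_Q(M'',B)\to\Hom_Q(M',B)$ is a quasiisomorphism. Apply this to the inclusions of $N$ and of $M$ into the mapping cylinder $Z$ of $N\to M$. The projection $Z\to M$ is left inverse to the second inclusion, so it too induces a quasiisomorphism. Therefore so does the composite $N\to Z\to M$. $\qed$

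\begin{lem}\label{models}
Every \'etale diagram $A$ has a model. Any two models are connected by a chain of quasiisomorphisms of diagrams of pairs, compatible with the identifications with $A$.
\end{lem}

{\em Proof.} If $Q$ is a fibrant and cofibrant replacement of $A$, then $(Q,\CD(Q,Q))$ is a model by Lemma~\ref{D}(ii).

Let $(B,\ft)$ and $(B',\ft')$ be models. We may replace them by fibrant diagrams of pairs. Then $B$ and $B'$ are fibrant, because the left adjoint $P\mapsto(P,0)$ of the forgetful functor preserves cofibrations and trivial cofibrations.

Represent the given isomorphism $B\simeq B'$ by quasiisomorphisms $B\leftarrow Q_0\to B'$ with $Q_0$ cofibrant. Factor $Q_0\to B\times B'$ into a trivial cofibration $Q_0\to Q$ and a fibration. Then $Q$ is fibrant and cofibrant, and both $\pi:Q\to B$ and $Q\to B'$ are trivial fibrations.

Map $\ft_i$ to $\CD(Q,B)_i$ by $w\mapsto(\alpha(w)\circ\pi)_\alpha$, and set
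\[
\ft^\sharp=\CD(Q,Q)\times_{\CD(Q,B)}\ft.
\]
This is closed under the componentwise bracket and the componentwise action of $Q$. We obtain morphisms of diagrams of pairs
\[
(B,\ft)\longleftarrow(Q,\ft^\sharp)\longrightarrow(Q,\CD(Q,Q)).
\]
By Lemma~\ref{D}(i), $\ft^\sharp\to\ft$ is a pullback of a surjective quasiisomorphism. So the left arrow is a quasiisomorphism, and the middle term is tangent. The right term is tangent too, so the right arrow is a quasiisomorphism. The same argument connects $(B',\ft')$ to $(Q,\CD(Q,Q))$. $\qed$

\begin{cor}\label{unique}
Every \'etale diagram has a model that consists of cell pairs. For any two models that consist of admissible pairs, the diagrams $\Och(P,\ft)$ and $\Och(P',\ft')$ are connected by a chain of natural quasiisomorphisms induced by morphisms of pairs.
\end{cor}

{\em Proof.} Apply the functorial cell resolution to the model and to the chain of Lemma~\ref{models}. Then use Lemmas~\ref{cell} and \ref{inv}(i). $\qed$

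\subsection{The sheaf.}

\subsubsection{ }
Let $\CE$ be the essentially small category of finitely generated commutative $\BC$-algebras and \'etale homomorphisms. The tautological diagram on $\CE$ is \'etale. Choose a model $A\mapsto(P_A,\ft_A)$ that consists of cell pairs, and put
\[
\LO_A=\Och(P_A,\ft_A).
\]
By Corollary~\ref{unique}, this functor is independent of the choice up to a chain of natural quasiisomorphisms.

For a scheme $X$ of finite type over $\BC$, let $\LO_X$ and $\hLO_X$ be the sheaves associated with $U\mapsto\LO_{\CO(U)}$ and $U\mapsto\hLO_{\CO(U)}$, where $U$ runs over the affine open subsets. As the axioms are finite multilinear identities, these are sheaves of DR algebras and of dg vertex algebras respectively.

We will need Bhatt's theorem \cite[\S1 and Cor.~4.27]{Bh}, combined with Hartshorne's comparison \cite[Ch.~IV]{Ha}: for any such $X$, the Hodge-completed derived De Rham complex $\widehat{\mathrm{dR}}_X$ has hypercohomology $H^\bullet(X^{an},\BC)$.\footnote{When $X$ has no global embedding, Hartshorne's cohomology is defined from local embeddings by a \v Cech construction; both comparisons are natural and pass to it. As in \cite{MS}, we compute $\widehat{\mathrm{dR}}$ with dg resolutions, which in characteristic $0$ is equivalent to using simplicial ones.}

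\begin{thm}\label{main}
Let $X$ be any scheme of finite type over $\BC$.

{\rm(i)} An \'etale map $\varphi:X'\to X$ induces a morphism $\varphi^{-1}\LO_X\to\LO_{X'}$. These morphisms are strictly compatible with composition, and are isomorphisms for open embeddings.

{\rm(ii)} The component of $\LO_X$ of charge $p$ and weight $n$ has a finite filtration whose graded object is quasiisomorphic to the coefficient of $y^pq^n$ in {\rm(\ref{gr})}, all operations being derived over $\CO_X$. For affine $U\subset X$, the map $\LO_{\CO(U)}\to R\Gamma(U,\LO_X)$ is a quasiisomorphism on each component.

{\rm(iii)} For Koszul charts $K$ there is a chain of quasiisomorphisms of DR algebras
\[
\Och_K\simeq\LO_{H^0(K)},
\]
natural in $K$. In particular, for smooth $X$ the sheaf $\LO_X$ is quasiisomorphic to the chiral De Rham complex of \cite{MSV}. For a locally complete intersection $X\hookrightarrow Y$, the complex $\LO_{X\hookrightarrow Y}$ of \cite{MS} is represented by $\LO_X$ before completion and by $\hLO_X$ after it, and so does not depend on $Y$.

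{\rm(iv)} The projection of $\hLO_X$ onto its weight $0$ component is a quasiisomorphism for the total differential, and it induces
\[
\BH^\bullet(X,\hLO_X)\cong\BH^\bullet(X,\widehat{\mathrm{dR}}_X)\cong H^\bullet(X^{an},\BC).
\]
\end{thm}

{\em Proof.} (i) If $U$ and $U'\subset\varphi^{-1}U$ are affine, then $\CO(U)\to\CO(U')$ is an arrow of $\CE$.

(ii) Use (\ref{symE}). The chain of quasiisomorphisms between the diagrams $P_A$ and $A$ identifies their derived categories of modules, compatibly with tensor products. It takes the semi-free modules $\Omega^1_{P_A}$ and $\ft_A$ to $\BL_A$ and $R\Hom_A(\BL_A,A)$, the latter because the pair is tangent. Both commute with restriction to affine open subsets, since $\BL_A$ is represented by a bounded above complex of finite free modules. So each graded piece is the presheaf of derived sections of the corresponding quasicoherent complex in (\ref{gr}). Both assertions follow.

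(iii) Take for $I$ the category of Koszul charts. The \'etale diagram $K\mapsto H^0(K)$ has two admissible models, $(K,\Der K)$ and $(P_{H^0(K)},\ft_{H^0(K)})$. Corollary~\ref{unique} and sect.~\ref{koszul} give the chain. The sheaves of \cite{MSV,MS} are obtained from the algebras $\Och_K$, or their completions, by gluing and by filtered colimits along morphisms of charts. Being natural, the chain is compatible with both.

(iv) The first assertion holds on each affine open subset by Lemma~\ref{inv}(ii). The weight $0$ component is the sheaf associated with $\Spec A\mapsto\widehat\Omega^\bullet_{P_A}$. Let $P'_A\to A$ be a functorial nonpositively graded cofibrant resolution. Applying a functorial cofibrant resolution to a chain that connects $P$ with $P'$, we get natural quasiisomorphisms $\Omega^p_{P_A}\simeq\Omega^p_{P'_A}$ that commute with $d$. Hence
\[
\widehat\Omega^\bullet_{P_A}\simeq\widehat{\mathrm{dR}}_A=R\Gamma(\Spec A,\widehat{\mathrm{dR}}_X)
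\]
naturally in $A$. The last equality holds because $R\Gamma$ commutes with homotopy limits and the Hodge graded pieces are quasicoherent. Thus the weight $0$ component is $\widehat{\mathrm{dR}}_X$, and Bhatt's theorem completes the proof. $\qed$

\section{superconformal structure and locally complete intersections}

In this section cohomology is taken with respect to $\partial$. We write $\CH$ for the cohomology sheaf of $\LO_X$, $L_0$ for the weight operator, and $L_{-1}$ for $T$.

\subsection{The local question.}

\subsubsection{ }\label{free}
Let $K$ be a Koszul chart. The free field formulas of \cite[\S2]{MSV}, applied to the even and odd coordinates of $K$ as in \cite[2.2.7]{MS}, give elements $L,G,J,Q\in\Och_K$. They generate the twisted $N=2$ algebra, with $L=dG$, $Q=-dJ$, and
\begin{equation}\label{top}
L_{(0)}=T,\qquad L_{(1)}=L_0,\qquad J_{(0)}=\text{charge},\qquad Q_{(0)}=d.
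\end{equation}
All four are $\partial$-closed. For $G$, and hence $L$, this is computed in the proof of \cite[2.2.7]{MS}. For $J$, and hence $Q$, write $\partial=\ell_{(0)}$, where $\ell$ is the image under $d$ of the Koszul differential, regarded as an element of $\Der K$. Then $J_{(0)}\ell=0$, and $J_{(1)}\ell$ is an element of $K$ of degree $1$, so it vanishes. Skew-symmetry gives $\ell_{(0)}J=0$.

\begin{thm}\label{N2}
For a point $x\in X$ the following are equivalent:

{\rm(i)} $\CO_{X,x}$ is a complete intersection;

{\rm(ii)} $\CH_x$ contains generators of the twisted $N=2$ algebra that satisfy {\rm(\ref{top})};

{\rm(iii)} the charge operator on $\CH_x$ equals $J_{(0)}$ for some $J\in\CH_x$.
\end{thm}

{\em Proof.} Sect.~\ref{free} and Theorem~\ref{main}(iii) give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial.

Assume (iii). Passing to a homogeneous component, we may represent $J$ by a cocycle of degree $0$ in $V^0[1]$, where $V=\LO_A=\Och(P,\ft)$ and $\Spec A$ is a neighborhood of $x$. By (\ref{symE}), $V^0[1]$ is the direct sum of the subcomplex $d\ft\cong\ft$ and the subcomplex spanned by the elements $f_{(-1)}Tg$ and $\alpha_{(-1)}w$, with $f,g\in P$, $\alpha\in\Omega^1_P$, $w\in\ft$. Write $J=dv+j$ accordingly; then $v$ and $j$ are cocycles.

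On $V[0]=\Omega^\bullet_P$ the operator $(f_{(-1)}Tg)_{(0)}$ is zero, and $(\alpha_{(-1)}w)_{(0)}$ is contraction with $w$ followed by multiplication by $\alpha$. In particular $j_{(0)}$ kills $P$. Since $J_{(0)}$ kills $\CO_{X,x}$, the class of $v$ in $H^0(\ft)=\Der A$ vanishes near $x$. After shrinking the neighborhood we may assume $J=j$.

Now $j_{(0)}$ is a $P$-linear chain endomorphism of $\Omega^1_P$ whose image lies in a finitely generated submodule. As $\Omega^1_P$ is semi-free, the image lies in a semi-free dg submodule of finite rank. We obtain an endomorphism of $\BL_{\CO_{X,x}}$ that factors through a perfect complex and is the identity on cohomology. Hence $\BL_{\CO_{X,x}}$ is perfect. By \cite[(1.3)]{A}, due in characteristic $0$ to Avramov and Halperin, a noetherian algebra over a field whose cotangent complex has finite flat dimension is a locally complete intersection. $\qed$

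\subsection{The global conformal structure.}

\subsubsection{ }
The quasiisomorphisms of Theorem~\ref{main}(iii) need not preserve the elements $L$, so a global conformal vector requires an argument. Let $V$ be a vertex superalgebra graded by nonnegative weights. Call even operators $(D_0,D_1,D_2)$, with $D_m$ of weight $1-m$, a {\em triple} if
\begin{equation}\label{triple}
[D_m,a_{(k)}]=\sum_{j=0}^m\binom mj(D_ja)_{(m+k-j)}\qquad\text{for all }a,k.
\end{equation}
An even element $\nu$ of weight $2$ gives a triple $(\nu_{(0)},\nu_{(1)},\nu_{(2)})$. Taking $a=1$, $k=-1$ in (\ref{triple}) shows inductively that $D_m1=0$. Applying the case $k=-2$ to $1$ then gives $[D_m,T]=mD_{m-1}$.

\begin{lem}\label{L1}
$V=\Och(P,\ft)$ carries a unique operator $L_1$ of charge and degree $0$ that commutes with $d$ and $\partial$ and makes $(L_{-1},L_0,L_1)$ a triple. It is natural in the pair.
\end{lem}

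{\em Proof.} We imitate the change of coordinate $z\mapsto z+\epsilon z^2$, cf.\ \cite[Ch.~6]{FBZ}. Let $\epsilon$ have weight $1$, charge $0$ and square $0$. On $V^\epsilon=V\oplus\epsilon V$ define, $\epsilon$-linearly,
\[
Y^\epsilon(a,z)=Y(a,z)+\epsilon(2nz+z^2\partial_z)Y(a,z),\qquad a\in V[n].
\]
These fields are mutually local and satisfy the vacuum axioms. From $[L_0,Y(a,z)]=(n+z\partial_z)Y(a,z)$ we get $[T+2\epsilon L_0,Y^\epsilon(a,z)]=\partial_zY^\epsilon(a,z)$. So $V^\epsilon$ is a DR algebra.

By the grading, the projection $V^\epsilon\to V$ is an isomorphism on pairs. By adjunction it has a unique section $a\mapsto a+\epsilon L_1a$ in the category of DR algebras. That this map respects the products is precisely (\ref{triple}) for $m=2$, and the cases $m=0,1$ always hold. Naturality follows from the same adjunction. $\qed$

\begin{lem}\label{inner}
Let $V$ be a vertex superalgebra graded by nonnegative weights, and let $L\in V[2]$ be even, with $L_{(0)}=T$ and $L_{(1)}=L_0$.

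{\rm(i)} If $\nu\in V[2]$ and $\nu_{(0)}=\nu_{(1)}=\nu_{(2)}=0$, then $\nu=0$.

{\rm(ii)} Every triple comes from an element $\nu\in V[2]$.
\end{lem}

{\em Proof.} (i) By skew-symmetry $2\nu=L_{(1)}\nu=\frac12T^2f$, where $f=\nu_{(3)}L$ has weight $0$. Then $\nu_{(2)}=0$ gives $f_{(0)}=0$, and so $Tf=-f_{(0)}L=0$.

(ii) Put $u_j=D_jL$. For $a=L$ and $(m,k)=(0,1),(1,0),(1,1),(2,0)$, identity (\ref{triple}) reads
\begin{gather*}
-D_0=u_{0(1)},\qquad D_0=u_{0(1)}+u_{1(0)},\\
0=u_{0(2)}+u_{1(1)},\qquad2D_1=u_{0(2)}+2u_{1(1)}+u_{2(0)}.
\end{gather*}
Hence $\nu=\frac12(u_1-Tu_2)$ has $\nu_{(0)}=D_0$ and $\nu_{(1)}=D_1$. Subtracting its triple, we may assume $D_0=D_1=0$, so that $u_0=u_1=0$. The case $(m,k)=(2,1)$ now gives $D_2=u_{2(1)}$, and $\nu=-\frac12Tu_2$ has all three modes as required. $\qed$

\begin{thm}\label{conformal}
If $X$ is a locally complete intersection, then $H=\BH^\bullet(X,(\LO_X,\partial))$ is a conformal vertex superalgebra of central charge $0$, whose conformal grading is the weight. If $X$ is also proper, then each $H^p[n]$ is finite dimensional, and $\sum\chi(H^p[n])\,y^pq^n$ is the Euler characteristic of {\rm(\ref{gr})}.
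\end{thm}

For $X$ projective of pure dimension $N$, replacing $y$ by $-y$ and multiplying by $y^{-N/2}$ turns this series into the virtual elliptic genus as defined in \cite{FG}.

\smallskip
{\em Proof.} On a Koszul chart $L_{(2)}=L_1$, by the uniqueness in Lemma~\ref{L1}. The chain in Theorem~\ref{main}(iii) comes from morphisms of pairs, so it commutes with $L_1$. Thus $\CH$ has local sections $\bar L$ with
\begin{equation}\label{modes}
\bar L_{(m)}=L_{m-1},\qquad m=0,1,2.
\end{equation}
By Lemma~\ref{inner}(i), applied to the stalks, they glue to a global section.

Consider the multiplicative spectral sequence $E_2^{s,t}=H^s(X,\CH^t)\Rightarrow H$, in which $0\leq s\leq\dim X$. Its differentials $\delta_r$ are derivations that commute with $L_{-1},L_0,L_1$. If $\bar L$ survives to $E_r$, then (\ref{modes}) holds there, and so $(\delta_r\bar L)_{(m)}=[\delta_r,L_{m-1}]=0$ for $m=0,1,2$. Lemma~\ref{inner}(i) gives $\delta_r\bar L=0$. Hence $\bar L$ lifts to an element $L\in H$ of weight $2$, charge $0$ and degree $0$, and (\ref{modes}) holds on $\gr H=E_\infty$.

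The triple $D_m=L_{m-1}-L_{(m)}$ therefore raises the filtration of $H$ by some $k\geq1$. It induces a triple on $\gr H$ that maps $\gr^s$ to $\gr^{s+k}$. By Lemma~\ref{inner}(ii) and the formulas in its proof, this triple comes from an element of $\gr^kH$. Adding a homogeneous lift of that element to $L$ replaces $k$ by $k+1$. After finitely many steps $L_{(m)}=L_{m-1}$ on $H$ for $m=0,1,2$.

In particular $L_{(0)}L=TL$ and $L_{(1)}L=2L$. The element $L_{(3)}L\in\Gamma(X,\CO_X)$ vanishes, because it does so on Koszul charts. Skew-symmetry gives $2L_{(2)}L=TL_{(3)}L=0$. These are the Virasoro relations with central charge $0$.

The last assertion follows from Theorem~\ref{main}(ii), since $\BL_X$ is perfect. $\qed$

\subsection{An example: the even version.}

\subsubsection{ }
Suppose that the assignment $A\mapsto\CD^{ch}_P$ of \cite[3.2]{MS} were extended to an algebra $A$ with no finite resolution. One would ask for a dg vertex algebra whose weight $0$ part is quasiisomorphic to $A$, and whose weight $1$ part is an extension of $R\Hom_A(\BL_A,A)$ by $\BL_A$. Since $H^1(\BL_A)=0$, its degree $0$ cohomology would be a nonnegatively graded vertex algebra $D$ with $D[0]=A$ and with the usual exact sequence
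\begin{equation}\label{cdo}
\Omega^1_A\to D[1]\to\Der A\to0,\qquad f\,dg\mapsto f_{(-1)}Tg,\quad a\mapsto a_{(0)}|_A.
\end{equation}

\begin{lem}
No such $D$ exists for $A=\BC[x,y,z]/(x,y,z)^2$.
\end{lem}

{\em Proof.} Let $a,b\in D[1]$ lift the derivations $z\partial_y$ and $y\partial_x$. The element $x_{(-1)}a$ acts on $A$ as $xz\partial_y=0$, so by (\ref{cdo}) it is a sum of elements $f_{(-1)}Tg$. We have $b_{(1)}(f_{(-1)}Tg)=f\,b_{(0)}g\in\BC y$. On the other hand,
\[
b_{(1)}(x_{(-1)}a)=x\,(b_{(1)}a)+(b_{(0)}x)_{(0)}a=x\,(b_{(1)}a)-z,
\]
which is not in $\BC y$. $\qed$

\smallskip
Theorem~\ref{main} applies to this fat point, as it does to the cone of pure spinors discussed in \cite{MS}. Whether that cone also carries a derived algebra of the even kind is not decided here.

\begin{thebibliography}{MSV}

\bibitem[A]{A} L.~Avramov, Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology, {\em Ann. of Math.} 150 (1999).

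\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, {\em Chiral algebras}, AMS, 2004.

\bibitem[BHS]{BHS} D.~Ben-Zvi, R.~Heluani, M.~Szczesny, Supersymmetry of the chiral de Rham complex, {\em Compositio Math.} 144 (2008).

\bibitem[Bh]{Bh} B.~Bhatt, Completions and derived de Rham cohomology, arXiv:1207.6193.

\bibitem[FG]{FG} B.~Fantechi, L.~G\"ottsche, Riemann--Roch theorems and elliptic genus for virtually smooth schemes, {\em Geom. Topol.} 14 (2010).

\bibitem[FBZ]{FBZ} E.~Frenkel, D.~Ben-Zvi, {\em Vertex algebras and algebraic curves}, 2nd ed., AMS, 2004.

\bibitem[Ha]{Ha} R.~Hartshorne, On the De Rham cohomology of algebraic varieties, {\em Publ. Math. IH\'ES} 45 (1975).

\bibitem[He]{He} R.~Heluani, Supersymmetry of the chiral de Rham complex II: commuting sectors, arXiv:0806.1021.

\bibitem[H1]{H1} V.~Hinich, Homological algebra of homotopy algebras, {\em Comm. Algebra} 25 (1997).

\bibitem[H2]{H2} V.~Hinich, Deformations of sheaves of algebras, {\em Adv. Math.} 195 (2005).

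\bibitem[H3]{H3} V.~Hinich, Rectification of algebras and modules, {\em Doc. Math.} 20 (2015).

\bibitem[Ill]{Ill} L.~Illusie, {\em Complexe cotangent et d\'eformations II}, Lecture Notes in Math. 283, Springer, 1972.

\bibitem[K]{K} V.~Kac, {\em Vertex algebras for beginners}, 2nd ed., AMS, 1998.

\bibitem[LL]{LL} B.~Lian, A.~Linshaw, Chiral equivariant cohomology I, {\em Adv. Math.} 209 (2007).

\bibitem[Lu]{Lu} J.~Lurie, {\em Higher topos theory}, Princeton University Press, 2009.

\bibitem[M]{M} F.~Malikov, Strongly homotopy chiral algebroids, arXiv:1703.08889.

\bibitem[MS]{MS} F.~Malikov, V.~Schechtman, Chiral De Rham complex over locally complete intersections, arXiv:1406.0284.

\bibitem[MSV]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex, {\em Comm. Math. Phys.} 204 (1999).

\bibitem[R]{R} M.~Roitman, On free conformal and vertex algebras, {\em J. Algebra} 217 (1999).

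\bibitem[WY]{WY} D.~White, D.~Yau, Bousfield localization and algebras over colored operads, arXiv:1503.06720.

\end{thebibliography}

\end{document}
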